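\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\DeclareMathOperator{\End}{End}
\newcommand{\contra}{{\operatorname{\mathsf{--contra}}}}
\newcommand{\discr}{{\operatorname{\mathsf{discr--}}}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\R}{\mathfrak R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\I}{\mathfrak I}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\boZ}{\mathbb Z}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

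\title[Topological Wedderburn--Artin and Bass theorems]
{A short proof of the topological Wedderburn--Artin and Bass theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Positselski and \v S\v tov\'\i\v cek proved that a complete, separated,
right linear topological ring is topologically left perfect if and only
if its flat left contramodules are projective, and if and only if its
left contramodules have projective covers.
 They also proved that the category of left contramodules is split, or
semisimple, exactly when the category of discrete right modules is.
 Their proofs pass through the theory of modules with perfect
decomposition.
 We give a short, self-contained proof of both theorems, with all their
equivalent conditions.
 It rests on a single intermediate property: nonzero discrete modules
have nonzero socles, and for each simple discrete module some element
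of the ring acts on it with rank one and annihilates the other simple
discrete modules.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 Two classical theorems read off the structure of a ring from its
projective modules.
 By the Wedderburn--Artin theorem, the rings over which every module is
projective are the finite products of matrix rings over skew-fields.
 By Bass' Theorem~P~\cite{Bas}, the rings over which every flat left
module is projective, or every left module has a projective cover, are
those which become semisimple modulo a left T-nilpotent ideal.

 Positselski and \v S\v tov\'\i\v cek~\cite{PS} extended both theorems
to a complete, separated topological ring $\R$ with right linear
topology.
 Left modules are replaced by contramodules, and right modules by
discrete ones.
 Their version of Theorem~P is~\cite[Theorem~14.1]{PS}, which is
Theorem~\ref{perfect-thm} below.
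 Their version of the Wedderburn--Artin theorem
is~\cite[Theorems~6.2 and~6.6]{PS}, which is
Theorem~\ref{semisimple-thm} below.
 The rings occurring in the latter had been characterized in other terms
by Iovanov, Mesyan, and Reyes~\cite[Theorem~3.10]{IMR}.
 This note gives a simpler proof of the two theorems in full generality.

\smallskip

 The main difficulty is to get from a hypothesis on contramodules to
the structure of~$\R$.
 In~\cite{PS}, the ring is first realized as the endomorphism ring of
a module, and the hypothesis is transported to that module by
generalized tilting theory.
 A theorem of Angeleri H\"ugel and Saor\'\i n~\cite[Theorem~1.4]{AS},
which depends on~\cite{GG,Har,MM}, then provides a perfect
decomposition of the module.
 Finally, the decomposition is translated back by means of topological
matrix rings.
 The other implications involve lifting infinite families of orthogonal
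idempotents, results of~\cite{Pproperf} built on the contramodule
Nakayama lemma, and the main theorem of~\cite{BPS}.
 Even the semisimplicity of split contramodule categories is obtained
through~\cite{AS}.
 We know of no other proof of either theorem in the literature.

 The proof below takes none of these results as input.
 Apart from elementary module theory and the formal properties of
contramodules listed in Section~\ref{prelim-secn}, it quotes only
the Jacobson density theorem.
 It has two main steps.

 The first step produces \emph{rank one elements}.
 If direct limits of projective contramodules are projective, one can
kill the vectors of the simple discrete modules one after another,
transfinitely, while keeping one chosen vector nonzero.
 The process must stop, and it can only stop at an element of $\R$ that
acts with rank one (Proposition~\ref{rank-one-prop}).
 This replaces the theory of direct sum decompositions.

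 The second step turns a rank one element into an idempotent and builds
the projective cover of any contramodule by choosing bases in some
vector spaces (Proposition~\ref{cover-prop}).
 Its only tool is that isomorphisms of projective contramodules are
detected by simple discrete modules.
 Applied to $\R$ itself, the construction yields a zero-convergent
family of orthogonal idempotents, so no such family has to be lifted.
 The structure of $\R$ modulo its radical follows at once.

\smallskip

 Several lemmas along the way are known.
 We prove them anyway, and record their sources in
Remarks~\ref{devissage-rem}, \ref{limits-rem}, and~\ref{final-rem}.
 We do not address~\cite[Conjecture~14.3]{PS}, which proposes further
equivalent conditions, or the special cases of it settled in~\cite{PS}.

\Section{Preliminaries on Contramodules} \label{prelim-secn}

 Throughout, $\R$ is a complete, separated topological ring with unit
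whose open right ideals~$\I$ form a base of neighborhoods of zero.
 A \emph{discrete module} is a right $\R$-module in which all elements
have open annihilators; for example, $\R/\I$ is discrete.
 These modules form a category $\discr\R$, closed under submodules,
quotients, and direct sums.

 For a set $X$, the group $\R[[X]]=\varprojlim_\I(\R/\I)^{(X)}$ consists
of the \emph{zero-convergent} families $(r_x)_{x\in X}$, that is, those
having all but finitely many members in each~$\I$.
 A (left) \emph{contramodule} is an algebra over the monad
$X\longmapsto\R[[X]]$ on sets.
 Thus it is a left $\R$-module in which sums $\sum_xr_xc_x$ with
zero-convergent coefficients are defined.
 The \emph{contratensor product} $N\ocn\fC$ of a discrete module and
a contramodule is the quotient of $N\ot_\R\fC$ by the relations
$n\ot\sum_xr_xc_x=\sum_xnr_x\ot c_x$; the sum on the right is finite.
 We use the following formal consequences of
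the definitions~\cite[Sections~2.7--2.8]{Pproperf}.
\begin{itemize}
\item Contramodules form a cocomplete abelian category $\R\contra$, with
an exact, faithful forgetful functor to left $\R$-modules.
\item The contramodule $\R[[X]]$ is free on~$X$.
 So there are enough projectives, and they are the direct summands of
free contramodules.
 The morphisms $\R\rarrow\fC$ are the maps $r\longmapsto rc$ with
$c\in\fC$.
\item The functor $\ocn$ preserves colimits in each argument, and
$N\ocn\R[[X]]=N^{(X)}$ via $n\ot(r_x)\longmapsto(nr_x)$.
\end{itemize}
 In particular, the natural map
\begin{equation} \label{completion}
 \fC\rarrow\varprojlim\nolimits_\I\,(\R/\I)\ocn\fC,
 \qquad c\longmapsto((1+\I)\ot c)_\I,
\end{equation}
is bijective for free contramodules, and hence for all projective ones.

 A contramodule $\fF$ is \emph{flat} if ${-}\ocn\fF$ is exact on
$\discr\R$.
 By the last item above, projective contramodules and their direct
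limits (colimits over directed posets) are flat.
 A \emph{projective cover} is an epimorphism $p\colon\fP\rarrow\fC$ with
$\fP$ projective such that every endomorphism $f$ of $\fP$ with $pf=p$
is invertible.

 Fix a set $\Sigma$ of representatives for the isomorphism classes of
simple discrete modules, and put
$$
 M=\bigoplus\nolimits_{S\in\Sigma}S, \qquad D_S=\End_\R(S).
$$
 The skew-field $D_S$ acts on the left on $S$, and hence on $S\ocn\fC$.
 The \emph{topological Jacobson radical} $\HH$ is the intersection of
the open maximal right ideals of~$\R$.
 These ideals are the annihilators of nonzero elements of the modules
$S\in\Sigma$.
 So $\HH$ is the annihilator of $M$, and is a closed two-sided ideal.

\Section{Topologically Semisimple Rings}

 An abelian category is \emph{split} if its short exact sequences split,
and \emph{semisimple} if its objects are coproducts of simple ones.
 For $\discr\R$ the two notions agree, because a module is semisimple
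exactly when all its submodules are direct summands.
 For a left module $L$ over a ring $A$, the ring $\End_A(L)^\rop$ acts
on $L$ from the right.
 We give it the \emph{finite topology}, whose basic neighborhoods of
zero are the annihilators of finite subsets of~$L$.

\begin{thm}[{\cite[Theorems~6.2 and~6.6]{PS}}] \label{semisimple-thm}
 The following are equivalent:
\begin{itemize}
\item[(1)] $\R\contra$ is a semisimple Grothendieck category;
\item[(1$'$)] $\R\contra$ is semisimple;
\item[(1$''$)] $\R\contra$ is split;
\item[(2)] $\discr\R$ is split (equivalently, semisimple);
\item[(3)] $\R\cong\End_A(L)^\rop$ as a topological ring, for some
semisimple left module $L$ over a ring~$A$;
\item[(4)] $\R\cong\prod_x\End_{D_x}(V_x)^\rop$ as a topological ring,
for some family of nonzero left vector spaces $V_x$ over
skew-fields~$D_x$.
\end{itemize}
\end{thm}

 We call $\R$ \emph{topologically semisimple} if it satisfies~(2).
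 This section treats conditions (2)--(4).
 The conditions on contramodules are left to Section~\ref{split-secn}.

\begin{lem} \label{density-lem}
 If\/ $\R$ is topologically semisimple, then the action map\/
$\R\rarrow\prod_{S\in\Sigma}\End_{D_S}(S)^\rop$ is an isomorphism of
topological rings.
\end{lem}

\begin{proof}
 Each $\R/\I$ is a finite direct sum of simple modules, so the open
right ideals are exactly the annihilators of finite subsets of~$M$.
 As $\R$ is separated and complete, the map is therefore a topological
embedding with closed image.
 The density theorem~\cite[Theorem~XVII.3.2]{Lang} says that any
$\End_\R(M)$-linear operator on a semisimple $\R$-module $M$ agrees, on
any given finite subset, with an element of~$\R$.
 Here $\End_\R(M)=\prod_SD_S$, so the image is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semisimple-thm}, equivalence
of \textup{(2)--(4)}]
 (2)\,$\Longrightarrow$\,(4) is Lemma~\ref{density-lem}.
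 For (4)\,$\Longrightarrow$\,(3), take $A=\prod_xD_x$ and
$L=\bigoplus_xV_x$.

 (3)\,$\Longrightarrow$\,(2)
 Let $l\in L$ generate a simple $A$-submodule.
 If $lr\ne0$, then $r$ maps $Al$ isomorphically onto a direct summand
of $L$, and so $l\in lr\R$.
 Thus $l\R$ is simple, and $L$ is a semisimple $\R$-module.
 Every open right ideal $\I$ contains the annihilator of an element of
some~$L^n$.
 Hence $\R/\I$ is a subquotient of $L^n$ and is semisimple.
\end{proof}

\Section{Semiartinian Topological Rings}

 Call $\R$ \emph{semiartinian} if every nonzero discrete module has
a simple submodule.
 This section collects the two consequences of that property which we
need.
 The ideal $\HH$ is \emph{topologically left T-nilpotent} if
$a_1\dotsm a_n\to0$ for every sequence $a_1,a_2,\dotsc\in\HH$.

\begin{lem} \label{nilpotent-lem}
 If\/ $\R$ is semiartinian, then\/ $\HH$ is topologically left
T-nilpotent.
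\end{lem}

\begin{proof}
 Let $N=\R/\I$.
 Let $N'$ consist of the elements $x\in N$ such that, for every sequence
$(a_n)$ in $\HH$, one has $xa_1\dotsm a_n=0$ for large~$n$.
 This is a submodule, since $\HH$ is an ideal, and $x\HH\subset N'$
implies $x\in N'$.
 So $N/N'$ has no simple submodule.
 Hence $N'=N$, and $1+\I\in N'$, as required.
\end{proof}

 Call a morphism of contramodules $f$ a \emph{residual isomorphism} if
$S\ocn f$ is bijective for every $S\in\Sigma$.

\begin{lem} \label{residual-lem}
 Let\/ $\R$ be semiartinian, and let $f\colon\fP\rarrow\fF$ be
a residual isomorphism from a projective contramodule to a flat one.
 Then $f$ is injective.
 If\/ $\fF$ is projective, then $f$ is an isomorphism.
\end{lem}

\begin{proof}
 Let $N$ be a discrete module.
 Since $\ocn$ preserves direct limits, Zorn's lemma gives a maximal
member $N'$ among the submodules of $N$ for which $N'\ocn f$ is
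bijective.
 If $N'\ne N$, choose a simple submodule $N''/N'$ of $N/N'$.
 By flatness and the five lemma, $N''\ocn f$ is bijective,
a contradiction.
 So $N\ocn f$ is bijective for all~$N$.
 Hence $f$ induces a bijection between the projective limits
in~\eqref{completion}.
 Both assertions follow, because \eqref{completion}~is bijective for
projective contramodules.
\end{proof}

\begin{rem} \label{devissage-rem}
 Lemma~\ref{nilpotent-lem} adapts an argument of Bass~\cite{Bas};
cf.~\cite[Sections~6--7]{Pproperf}.
 The d\'evissage giving injectivity in Lemma~\ref{residual-lem} follows
Positselski's treatment of flat
contramodules~\cite[Theorem~9.3]{Pproperf}.
 The last assertion of the lemma is known for free contramodules over
a topological local ring~\cite[Section~1.3]{Pweak}.
 The point here is that \eqref{completion}~gives surjectivity as well,
without any appeal to the contramodule Nakayama lemma.
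\end{rem}

\Section{Direct Limits and Rank One Elements}

 Say that $a\in\R$ is a \emph{rank one element for $S\in\Sigma$} if
$Ma=D_Ss$ for some nonzero $s\in S$.
 In other words, $Sa$ is one-dimensional over $D_S$ and $Ta=0$ for all
other $T\in\Sigma$.
 The whole proof is organized around the condition
\begin{itemize}
\item[($*$)] $\R$ is semiartinian, and every $S\in\Sigma$ has a rank
one element.
\end{itemize}
 The three statements of this section show together that ($*$)~holds
whenever direct limits of projective contramodules have projective
covers.

\begin{lem} \label{limit-cover-lem}
 If a direct limit\/ $\fF=\varinjlim_i\fP_i$ of projective contramodules
has a projective cover $p\colon\fP\rarrow\fF$, then\/ $\fF$ is
projective.
\end{lem}

\begin{proof}
 Let $q\colon\fQ=\coprod_i\fP_i\rarrow\fF$ be the natural epimorphism.
 Choose $u\colon\fP\rarrow\fQ$ and $v\colon\fQ\rarrow\fP$ with $qu=p$
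and $pv=q$.
 Let $N$ be a discrete module; we keep the same letters for the maps
induced by $N\ocn{-}$.
 Suppose that $y\in N\ocn\fP$ and $p(y)=0$.

 The element $u(y)\in\bigoplus_iN\ocn\fP_i$ vanishes in
$\varinjlim_iN\ocn\fP_i$.
 So there is an index~$j$, above all the indices of its nonzero
components, such that the images of these components in $N\ocn\fP_j$ add
up to zero.
 Define $w\colon\fQ\rarrow\fQ$ to be the transition map
$\fP_i\rarrow\fP_j$ on the summands with $i\le j$, and the identity on
the others.
 Then $qw=q$ and $wu(y)=0$.
 Since $pvwu=p$, the endomorphism $vwu$ is invertible, and so $y=0$.

 Thus $N\ocn p$ is injective for all~$N$.
 By~\eqref{completion}, the epimorphism $p$ is injective.
\end{proof}

\begin{lem} \label{bass-lem}
 If direct limits of projective contramodules are projective, then\/ $\R$
is semiartinian.
\end{lem}

\begin{proof}
 A nonzero discrete module $N$ without simple submodules contains
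a chain $x_0\R\varsupsetneq x_1\R\varsupsetneq\dotsb$.
 Write $x_{n+1}=x_na_n$ and $L=\bigcap_nx_n\R$.
 The contramodule
$$
 \fB=\varinjlim\,(\R\xrightarrow{\ \cdot a_0\ }\R
 \xrightarrow{\ \cdot a_1\ }\R\rarrow\dotsb)
$$
is a direct summand of some $\R[[X]]$.
 Let $b_n\in\fB$ be the image of the unit of the $n$-th term.
 Since $b_n=a_nb_{n+1}$, the element
$y=x_n\ot b_n\in N\ocn\fB\subset N^{(X)}$ does not depend on~$n$.
 So its coordinates lie in every $x_n\R$, that is, in~$L$.
 Hence $y$ vanishes in $(N/L)\ocn\fB\subset(N/L)^{(X)}$.
 But $(N/L)\ocn\fB$ is the direct limit of copies of $N/L$ along
the maps~$\cdot a_n$, and $y$ is represented by $x_0$ in the initial
copy.
 So $x_n\in L\subset x_{n+1}\R$ for some~$n$, a contradiction.
\end{proof}

\begin{prop} \label{rank-one-prop}
 If direct limits of projective contramodules are projective, then
every $S\in\Sigma$ has a rank one element.
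\end{prop}

\begin{proof}
 Suppose that $S$ has none, and fix $0\ne s\in S$.
 For a morphism $f\colon\R\rarrow\fP$, let $K(f)\subset M$ be the kernel
of $M\ocn f\colon M\rarrow M\ocn\fP$.
 Call $f$ \emph{admissible} if $\fP$ is projective and $s\notin K(f)$.
 We claim that for every admissible $f$ there is a morphism
$g\colon\fP\rarrow\R$ such that $gf$ is admissible and
$K(gf)\varsupsetneq K(f)$.

 Indeed, view $\fP$ as a direct summand of $\R[[X]]$.
 The image of $s$ in $S^{(X)}$ has a nonzero coordinate; let
$h\colon\fP\rarrow\R$ be the corresponding coordinate map.
 Then $hf$ is the right multiplication by some $a\in\R$ with $sa\ne0$.
 As $a$ is not a rank one element, there are $T\in\Sigma$ and $x\in T$
with $xa\notin D_Ssa$.
 In particular $xa\ne0$, so $x\notin K(f)$.
 There exists $b\in\R$ with
$$
 xab=0 \quad\text{and}\quad sab\ne0.
$$
 For otherwise $xar\longmapsto sar$ would be a well-defined isomorphism
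$T\rarrow S$, forcing $T=S$ and $xa\in D_Ssa$.
 Let $g$ be $h$ followed by the right multiplication by~$b$.
 Then $K(gf)$ contains $K(f)$ and~$x$, but not~$s$.
 This proves the claim.

 Now take an infinite cardinal $\kappa>|M|$ and construct by recursion
a direct system $(\fP_\alpha)_{\alpha<\kappa}$ with $\fP_0=\R$ whose
transition maps $f_\alpha\colon\fP_0\rarrow\fP_\alpha$ are admissible.
 At a successor step, use the claim.
 At a limit ordinal~$\beta$, put
$\fP_\beta=\varinjlim_{\alpha<\beta}\fP_\alpha$.
 This is projective by hypothesis, and the image of $s$ in
$M\ocn\fP_\beta=\varinjlim_{\alpha<\beta}M\ocn\fP_\alpha$ is nonzero,
being nonzero at each stage.
 The sets $K(f_\alpha)$ form a strictly increasing chain of
length~$\kappa$ in $M$, which is impossible.
\end{proof}

\begin{rem} \label{limits-rem}
 Lemma~\ref{limit-cover-lem} is due to Bazzoni, Positselski, and
\v S\v tov\'\i\v cek~\cite[Corollary~7.5]{BPS}.
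 The proof above is an elementwise form of their local splitting
argument; see also~\cite[Lemma~2.1]{GG}.
 The direct limit in Lemma~\ref{bass-lem} is the one used by
Bass~\cite{Bas}, and the lemma follows
from~\cite[Proposition~5.3 and Lemma~7.3]{Pproperf}.
 The device of enlarging kernels along a well-ordered system until
a cardinality bound intervenes comes from Enochs' construction of
covers~\cite{Eno}.
 Its use to produce rank one elements appears to be new.
\end{rem}

\Section{Projective Covers from Bases}

 In this section we assume~($*$) and construct all projective covers.

\begin{lem} \label{idempotent-lem}
 For every $S\in\Sigma$ there are an idempotent $e_S\in\R$ and a nonzero
$v_S\in S$ with $Me_S=D_Sv_S$ and $v_Se_S=v_S$.
\end{lem}

\begin{proof}
 Let $a$ be a rank one element for~$S$.
 Choose $v_S\in S$ with $v_Sa\ne0$, and $b\in\R$ with $v_Sab=v_S$.
 After replacing $a$ by $ab$, we may assume that $a$ acts on $M$ as
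a projector onto $D_Sv_S$.
 Then $h=a-a^2\in\HH$, and $h^n\to0$ by Lemma~\ref{nilpotent-lem}.
 So power series with integer coefficients can be evaluated at~$h$, and
their values commute with~$a$.
 The equation $\tau+\tau^2=\xi/(1-4\xi)$ has a solution
$\tau\in\xi\boZ[[\xi]]$, found coefficient by coefficient.
 Put $t=\tau(h)\in\HH$ and $e_S=a+(2a-1)t$.
 Then $e_S$ acts on $M$ as $a$ does.
 Since $(2a-1)^2=1-4h$, we get $e_S^2-e_S=-h+(1-4h)(t+t^2)=0$.
\end{proof}

 The contramodule $\R e_S$ is projective, and $T\ocn\R e_S=Te_S$ for
$T\in\Sigma$.
 This space is zero for $T\ne S$, and has the basis $v_S\ot e_S$ for
$T=S$.

 Let $\fC$ be any contramodule.
 As $S=v_S\R$, every element of $S\ocn\fC$ has the form $v_S\ot c$ with
$c\in\fC$.
 Choosing a basis in each $S\ocn\fC$, we obtain a family of pairs
$(S_z\in\Sigma,\ c_z\in\fC)_{z\in Z}$ such that, for every $S$,
the elements $v_S\ot c_z$ with $S_z=S$ form a $D_S$-basis of $S\ocn\fC$.
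 Call any such family \emph{basic}.
 It defines a morphism from a projective contramodule,
\begin{equation} \label{basic-morphism}
 p\colon\fP=\coprod\nolimits_{z\in Z}\R e_{S_z}\rarrow\fC,
\end{equation}
given on the $z$-th summand by $r\longmapsto rc_z$.
 The map $S\ocn p$ takes the basis vector $v_S\ot e_S$ of the $z$-th
summand to $v_S\ot e_Sc_z=v_S\ot c_z$.
 So $p$ is a residual isomorphism.

\begin{prop} \label{cover-prop}
 For any basic family in a contramodule\/ $\fC$,
the morphism~\eqref{basic-morphism} is a projective cover.
 If\/ $\fC$ is flat, it is an isomorphism.
\end{prop}

\begin{proof}
 Write the cokernel of $p$ as $\fQ/\fK$ with $\fQ$ free.
 For every $S\in\Sigma$ we have $S\ocn(\fQ/\fK)=0$, so
$S\ocn\fK\rarrow S\ocn\fQ$ is surjective.
 Hence $\fQ$ has a basic family whose elements lie in~$\fK$.
 The morphism to $\fQ$ defined by this family factors through $\fK$,
and it is an isomorphism by Lemma~\ref{residual-lem}.
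 Thus $\fK=\fQ$, and $p$ is surjective.

 An endomorphism $f$ of $\fP$ with $pf=p$ is a residual isomorphism,
hence invertible by Lemma~\ref{residual-lem}.
 If $\fC$ is flat, then $p$ is injective by the same lemma.
\end{proof}

\Section{Topologically Perfect Rings}

 The ideal $\HH$ is \emph{strongly closed} if $\R/\HH$ is complete in
the quotient topology and every zero-convergent family in $\R/\HH$ lifts
to a zero-convergent family in~$\R$.
 Following~\cite{PS}, the ring $\R$ is \emph{topologically left perfect}
if $\HH$ is topologically left T-nilpotent and strongly closed, and
$\R/\HH$ is topologically semisimple.
 We can now prove the main theorem.

\begin{thm}[{\cite[Theorem~14.1]{PS}}] \label{perfect-thm}
 The following are equivalent:
\begin{itemize}
\item[(i)] every flat contramodule has a projective cover;
\item[(i$'$)] every direct limit of projective contramodules has
a projective cover;
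\item[(ii)] every contramodule has a projective cover;
\item[(iii)] every flat contramodule is projective;
\item[(iii$'$)] every direct limit of projective contramodules is
projective;
\item[(iv)] $\R$ is topologically left perfect.
\end{itemize}
\end{thm}

\begin{proof}
 We show that each condition is equivalent to~($*$).
 The implications (ii)\,$\Longrightarrow$\,(i)\,$\Longrightarrow$\,(i$'$)
and (iii)\,$\Longrightarrow$\,(iii$'$) are clear, as direct limits of
projectives are flat.
 Lemma~\ref{limit-cover-lem} gives (i$'$)\,$\Longrightarrow$\,(iii$'$).
 Lemma~\ref{bass-lem} and Proposition~\ref{rank-one-prop} give
(iii$'$)\,$\Longrightarrow$\,($*$).
 By Proposition~\ref{cover-prop}, condition~($*$) implies (ii)
and~(iii).
 It remains to compare ($*$) with~(iv).

 (iv)\,$\Longrightarrow$\,($*$)
 Every nonzero discrete module contains an element $y\ne0$ with
$y\HH=0$.
 Otherwise, starting from any $x\ne0$, we could choose $a_n\in\HH$ with
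$xa_1\dotsm a_n\ne0$ for all~$n$, although $a_1\dotsm a_n\to0$.
 The discrete $\R/\HH$-module $y\R$ is semisimple, so $\R$ is
semiartinian.
 The rings $\R$ and $\R/\HH$ have the same simple discrete modules.
 By Lemma~\ref{density-lem} for $\R/\HH$, the map
$\R\rarrow\prod_S\End_{D_S}(S)^\rop$ is surjective, so rank one
elements exist.

 ($*$)\,$\Longrightarrow$\,(iv)
 The ideal $\HH$ is topologically left T-nilpotent by
Lemma~\ref{nilpotent-lem}.
 Choose a basic family $(S_z,c_z)_{z\in Z}$ in the contramodule~$\R$.
 By Proposition~\ref{cover-prop}, it identifies $\R$ with
$\coprod_z\R e_{S_z}$.
 The projector onto the $z$-th summand is the right multiplication by
an idempotent $\varepsilon_z\in\R$.
 Applying $N\ocn{-}$, we get $N=\bigoplus_zN\varepsilon_z$ for every
discrete module $N$, with projections $x\longmapsto x\varepsilon_z$.
 The element $1+\I\in\R/\I$ has finitely many nonzero components, so
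the family $(\varepsilon_z)$ is zero-convergent.

 Put $u_z=v_{S_z}c_z\in S_z$.
 By construction, the $u_z$ with $S_z=S$ form a $D_S$-basis of $S$, and
$u_z$ lies in the $z$-th summand of~$S_z$.
 Thus $u_z\varepsilon_z=u_z$, and $u_w\varepsilon_z=0$ for $w\ne z$.
 Give $\prod_zS_z$ the product of the discrete topologies, and consider
$$
 \rho\colon\R\rarrow\prod\nolimits_{z\in Z}S_z,
 \qquad r\longmapsto(u_zr)_{z\in Z}.
$$
 This is a continuous map of right $\R$-modules with kernel~$\HH$.

 Since $S_z=u_z\varepsilon_z\R$, there are maps of sets
$\sigma_z\colon S_z\rarrow\varepsilon_z\R$ with $u_z\sigma_z(y)=y$ and
$\sigma_z(0)=0$.
 Define
$$
 \sigma\colon\prod\nolimits_{z\in Z}S_z\rarrow\R,
 \qquad(y_z)\longmapsto\sum\nolimits_{z\in Z}\sigma_z(y_z).
$$
 Modulo an open right ideal $\I$, only the finitely many indices~$z$
with $\varepsilon_z\notin\I$ contribute.
 So the sum converges and $\sigma$ is continuous.
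 Moreover, $\rho\sigma$ is the identity and $\sigma(0)=0$.

 Therefore $\rho$ induces an isomorphism of topological right modules
$\R/\HH\cong\prod_zS_z$.
 In particular, $\R/\HH$ is complete, and $\sigma$ lifts zero-convergent
families to zero-convergent families.
 So $\HH$ is strongly closed.
 Finally, the quotient of $\prod_zS_z$ by an open submodule is
a quotient of a finite subproduct.
 Hence all cyclic discrete $\R/\HH$-modules are semisimple, and so are
all discrete $\R/\HH$-modules.
\end{proof}

\begin{rem} \label{final-rem}
 The lifting of a single idempotent in Lemma~\ref{idempotent-lem} is
the classical one; see~\cite[Lemma~10.3]{Pproperf} for the topological
setting.
 The idea of proving strong closedness with a continuous nonadditive
section is taken from~\cite[proof of Theorem~10.4]{PS}.
 More generally, \cite{PS2} derives the structure of $\R/\HH$ from any
complete zero-convergent family of orthogonal local idempotents.
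\end{rem}

\begin{rem}
 The proof of (iv)\,$\Longrightarrow$\,($*$) never lifts
a zero-convergent family.
 So, in the definition of a topologically left perfect ring, it is
enough to ask that $\R/\HH$ be complete instead of asking that $\HH$ be
strongly closed.
\end{rem}

\Section{Split Contramodule Categories} \label{split-secn}

 We return to the three conditions of Theorem~\ref{semisimple-thm} that
involve contramodules.
 They have not been used so far.

\begin{proof}[End of the proof of Theorem~\ref{semisimple-thm}]
 (1)\,$\Longrightarrow$\,(1$'$) is trivial.

 (1$'$)\,$\Longrightarrow$\,(1$''$)
 This is Rickard's argument, reported in~\cite[Lemma~2.1]{PS}.
 An epimorphism from a coproduct of simple objects onto a simple object
is nonzero, hence invertible, on one of the summands.
 So it splits.
 Thus simple objects are projective, and so are their coproducts.

 (1$''$)\,$\Longrightarrow$\,(2)
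 All contramodules are projective, so $\R$ is topologically left perfect
by Theorem~\ref{perfect-thm}.
 For $h\in\HH$, the image $\R h$ of the morphism $r\longmapsto rh$ is
a direct summand of~$\R$.
 So $\R h=\R e$ for an idempotent $e\in\HH$, and $e=e^n\to0$ forces
$h=0$.
 Hence $\R=\R/\HH$ is topologically semisimple.

 (2)\,$\Longrightarrow$\,(1)
 Condition~($*$) holds by Lemma~\ref{density-lem}.
 Every contramodule is flat, because $\discr\R$ is split.
 By Proposition~\ref{cover-prop}, every contramodule is then a coproduct
of projective contramodules of the form $\R e_S$.
 So $\R\contra$ is split, and the functor $M\ocn{-}$ is exact and kills
no nonzero object.
 This functor also preserves colimits, so direct limits are exact in
$\R\contra$, as they are in abelian groups.
 Since $\R$ is a generator, the category is Grothendieck.
 Finally, $M\ocn\R e_S=D_Sv_S$ is one-dimensional, so $\R e_S$ is
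indecomposable, and hence simple.
\end{proof}

\end{document}
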